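\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\crg}{\operatorname{cr}}

\begin{document}
\title{Complexity of Map Crossing Number and Crossing Number\\ with Rotation Systems on Few Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study crossing minimization for graphs whose vertices lie in prescribed cyclic orders on the boundary of a sphere with $k$ holes. This includes the crossing number of $k$-vertex multigraphs with a prescribed rotation system. A polynomial algorithm for two holes was given by [Pelsmajer, Schaefer and \v{S}tefankovi\v{c}, 2008]. Recently, [Gutowski, Jilg, Rutter and Wolff, 2026] found one for three holes when every edge joins two different holes, and asked about four. We prove that the problem is polynomial for \emph{every} fixed number of holes. Our algorithm takes $h(k)\cdot m^{O(k^2)}$ steps on $m$ edges, and it allows arbitrary edge weights and edges with both ends on one hole. The exponent has to grow with~$k$: the problem is W[1]-hard even without weights, and the Exponential Time Hypothesis excludes a running time of $h(k)\cdot m^{o(k)}$.
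\end{abstract}

\section{Introduction}

The \emph{crossing number} of a graph is the least number of edge crossings over all its drawings in the plane. Computing it is NP-hard~\cite{GJ}. The problem remains hard for cubic graphs~\cite{Hcubic}, for planar graphs with one added edge~\cite{CM}, and for graphs given with a \emph{rotation system}, which prescribes the cyclic order of the edge ends at each vertex~\cite{PSSrot}. Few classes are known on which the crossing number is unbounded and can still be computed efficiently. Simple graphs with a bounded vertex cover form one of them~\cite{HSank}.

This paper concerns multigraphs with a rotation system on a bounded number $k$ of vertices. Without the rotation system such instances are easy, since parallel edges can be drawn side by side. With it, the edges between two vertices can encode an arbitrary permutation, and they may have to take different routes. Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{PSSrot} solved the case $k=1$ in time $O(m\log m)$, where $m$ is the number of edges. For general $k$ they gave an approximation within the factor $\binom{k+4}{4}/5$, in time $O(m^k\log m)$.

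\subparagraph*{Maps with few holes.}
It is convenient to work in the more general setting of maps~\cite{PSSodd,Schaefer}. A \emph{map with $k$ holes} is an edge-weighted graph whose vertices all lie, in prescribed cyclic orders, on the boundary circles of a sphere with $k$ holes. Its crossing number is the least weighted number of crossings with which the edges can be drawn in this surface. It matters that there are no interior vertices. Allowing them gives the anchored crossing number, which is NP-hard for a single hole~\cite{CM}, even with only six boundary vertices~\cite{Hanch}.

For two holes (the annulus), the crossing number of a map can be computed by linear programming~\cite{PSSodd}, or by one minimum cut~\cite{GJRW}. The case of three holes (the pair of pants) was an open problem in Schaefer's survey~\cite{Schaefer}, and it was recently solved for tripartite graphs.

\begin{theorem}[Gutowski, Jilg, Rutter and Wolff~\cite{GJRW}]\label{thm:three}
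Consider maps with three holes and $m$ edges of integer weights below $\hat w$, in which no edge has both ends on the same hole. Their crossing number can be computed in time $O(m^{11+o(1)}\log\hat w)$.
\end{theorem}

The authors of~\cite{GJRW} ask whether four holes can be handled in polynomial time. Our main result answers this for any fixed number of holes, with no restriction on the edges.

\begin{theorem}\label{thm:main}
There is a computable function $h$ such that the crossing number of a map with $k$ holes and $m$ edges of arbitrary positive integer weights can be computed with $h(k)\cdot m^{O(k^2)}$ arithmetic operations, on numbers of polynomial length.
\end{theorem}

The algorithm also finds an optimal drawing. We make no attempt to match the running times of~\cite{GJRW} for two or three holes.

\subparagraph*{Back to rotation systems.}
Theorem~\ref{thm:main} replaces the approximation of~\cite{PSSrot} by an exact algorithm.

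\begin{corollary}[of Theorem~\ref{thm:main}]\label{cor:rot}
For every fixed $k$, the crossing number of a $k$-vertex multigraph with a rotation system can be computed in polynomial time, even with loops and edge weights.
\end{corollary}
\begin{proof}
Replace each vertex by a hole, and put the edge ends at distinct points of its boundary in the prescribed order. Drawings of this map correspond to drawings of the multigraph that respect the rotation system, with the same crossings.
\end{proof}

Under standard assumptions, the degree of the polynomial cannot be made independent of~$k$.

\begin{theorem}\label{thm:hard}
Computing the crossing number of an unweighted loopless multigraph with a rotation system is W[1]-hard when parameterized by the number $k$ of vertices. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be done in time $h(k)\cdot m^{o(k)}$ for any computable function~$h$.
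\end{theorem}

By the proof of Corollary~\ref{cor:rot}, the same holds for maps with $k$ holes.

\section{Basic Definitions and Tools}\label{sec:prelim}

Throughout, $S$ is the oriented sphere with $k$ holes, its boundary circles carry the induced orientation, and $M$ is a map in $S$. The weight of an edge $e$ is $w_e$.

\subparagraph*{Drawings.}
In a \emph{drawing} of $M$, every edge is a simple arc that meets the boundary of $S$ only in its ends. Two edges have finitely many common points, each a common end or a transversal crossing. A crossing of $e$ and $f$ costs $w_ew_f$, and $\crg(M)$ is the least total cost of a drawing.

By adding an empty hole, we may assume $k\ge2$. Isolated vertices and loops of $M$ can be deleted. Parallel edges can be redrawn along the cheapest of them, so we merge them and add their weights. Hence $M$ is a simple graph, although an edge may join two vertices of the same hole.

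In an optimal drawing, \emph{two edges have at most one common point}. Otherwise consider their subarcs between two common points. Redraw the subarc that crosses the larger weight of other edges alongside the other subarc, and cut out any self-crossings. The two edges now cross fewer times, and the remaining cost has not increased.

\subparagraph*{Positions and types.}
On each hole fix a boundary point that is not a vertex, called the \emph{gap}. Order the other boundary points linearly, hole by hole, and on each hole along its orientation starting from the gap. Direct every edge $e$ from its smaller end $p(e)$, the \emph{tail}, to its larger end $q(e)$, the \emph{head}. The \emph{type} $\tau(e)$ is the pair $(i,j)$ of the holes containing the tail and the head.

\subparagraph*{Templates and labellings.}
A \emph{template} is a finite set $T$ of simple arcs in $S$, any two crossing at most once, whose ends are pairwise distinct boundary points other than the gaps. Its arcs have tails, heads and types just as edges do. We identify templates that differ by an orientation-preserving homeomorphism of $S$ fixing the gaps.

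The \emph{labels} are the arcs of $T$, together with one \emph{trivial} label $o_i$ of type $(i,i)$ for each hole~$i$. A \emph{labelling} $a$ gives every edge $e$ a label $a(e)$ of its type. If $a(e)$ is an arc, then the tail and head of $e$ are \emph{assigned} to the tail and head of $a(e)$, respectively.

A labelling defines the following \emph{standard drawing} of $M$, whose cost we denote by $\crg(a)$. Draw $T$ outside thin collars of the holes. Cut each collar at the gap to get a rectangle, with vertices of $M$ on its bottom side and ends of $T$ on its top side. Replace each arc $A$ by parallel copies, one for each edge labelled $A$. At the tail of $A$ the copies are ordered by increasing $p$, with ties broken by decreasing $q$. Join the ends of each copy to the ends of its edge by straight segments in the rectangles. Finally, draw an edge $e$ with a trivial label inside its rectangle, as the parabola $\varepsilon(x-p(e))(q(e)-x)$ for a common small $\varepsilon>0$.

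Let $\kappa(e,f)$ be the number of common points of distinct edges $e,f$ in this drawing, including a common end. Let $\alpha<\beta$ be ends of $T$ on the same hole. An end of $e$ and an end of $f$ form an \emph{inversion at $(\alpha,\beta)$} if one is assigned to $\alpha$, the other to $\beta$, and the former is greater than or equal to the latter. Two edges labelled by the same arc are \emph{twisted} if they can be named so that $p(e)\le p(f)$ and $q(e)\le q(f)$. Parallel copies of an arc appear in opposite orders at its two ends, so the construction gives:
\begin{itemize}
\item[(K1)] If both labels are arcs, then $\kappa(e,f)$ is the number of inversions between $e$ and $f$, plus one if the labels are distinct crossing arcs or if $e,f$ are twisted.
\item[(K2)] If only $a(e)$ is trivial, then $\kappa(e,f)$ is the number of ends of $f$ in $[p(e),q(e)]$.
\item[(K3)] If both labels are trivial, then $\kappa(e,f)=1$ when the edges share an end or their ends alternate, and $\kappa(e,f)=0$ otherwise.
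\end{itemize}
A labelling is \emph{good} if $\kappa(e,f)\le1$ for all pairs.

To bound the size of a template we use the next theorem. In it, an arc runs between punctures, and it is \emph{essential} if it cannot be homotoped into a neighbourhood of a puncture.

\begin{theorem}[Przytycki~\cite{Prz}]\label{thm:prz}
On a punctured oriented surface of Euler characteristic $\chi<0$, a set of essential simple arcs that are pairwise non-homotopic and pairwise intersect at most once has at most $2|\chi|(|\chi|+1)$ members.
\end{theorem}

We also use standard facts about such a surface with a complete hyperbolic metric of finite area~\cite[Chapter~1]{FM}. Every essential simple arc is homotopic to a unique geodesic, which is simple. Distinct geodesic arcs cross the least possible number of times in their homotopy classes. Disjoint non-homotopic essential simple arcs can be made geodesic by one isotopy of the surface.

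\begin{lemma}\label{lem:template}
There are a template $T$ with at most $8k^2$ arcs and a good labelling $a^\circ$ such that $\crg(a^\circ)=\crg(M)$.
\end{lemma}
\begin{proof}
Take an optimal drawing $\mathcal D$. Slide the edge ends that share a vertex slightly apart, without creating crossings. It suffices to find $T$ and $a^\circ$ for the resulting matching such that $\kappa(e,f)$ is at most the number of crossings of $e$ and $f$ in $\mathcal D$. Indeed, by (K1)--(K3), undoing the sliding leaves $\kappa$ unchanged on nonadjacent pairs, and changes it from $0$ to $1$ on adjacent pairs.

Contract each hole $i$ to a point $x_i$. At the place of the gap, attach to $x_i$ a short uncrossed arc $x_iy_i$, called a \emph{flag}. Puncture the sphere at all the points $x_i,y_i$, so that $\chi=2-2k$. Choose a complete hyperbolic metric of finite area in which the flags are geodesics.

Give every inessential edge its trivial label, and label every essential edge by its geodesic. These geodesics are simple, avoid the flags, and pairwise cross at most once. By Theorem~\ref{thm:prz} there are at most $2(2k-2)(2k-1)<8k^2$ of them. We obtain the template $T$ by removing a small horoball around each $x_i$, placing the gap on the flag, and filling in the punctures~$y_i$.

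An inessential edge $e$ bounds a disk with no puncture, and hence with no flag. So the corner of this disk contains exactly the edge ends between $p(e)$ and $q(e)$. An essential edge cannot stay in the disk, and thus it crosses $e$ at least once for each of its ends in the corner. Two inessential edges with alternating ends cross as well. This settles (K2) and (K3).

For (K1), pass to the hyperbolic plane, which the lifts of the flags cut into convex pieces. A lift $\tilde e$ of an essential edge lies in one piece. The lift $\tilde A$ of its label that has the same ideal ends lies in that piece, too. Near an ideal vertex over $x_i$, a piece is a copy of a punctured neighbourhood of $x_i$ cut along the flag. Hence curves leave this ideal vertex, within the piece, in the order of the corresponding ends on hole~$i$. Let $e,f$ be essential edges with labels $A,B$. We find crossing lifts in three situations.
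\begin{enumerate}
\item The arcs $A\ne B$ cross. Then some lifts $\tilde A,\tilde B$ have four alternating ideal ends, and so the corresponding lifts $\tilde e,\tilde f$ cross.
\item There is an inversion. Lift its two edge ends to the same ideal vertex of the same piece. The geodesics $\tilde A,\tilde B$ are distinct and share exactly this ideal end. The curves $\tilde e,\tilde f$ leave it in the opposite order to $\tilde A,\tilde B$, and so they cross.
\item The edges are twisted. Their lifts that belong to one lift $\tilde A$ have the same ideal ends, and $\tilde f$ starts on one side of $\tilde e$ and finishes on the other. So they cross.
\end{enumerate}
Here we used that the homotopy from an edge to its label takes the tail to the tail. This is clear for ends on different holes. If it failed for an edge with both ends on one hole, the argument of case~2 would make two lifts of that edge cross, whereas the edge is simple.

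The pairs of lifts obtained from different terms of (K1) are inequivalent under deck transformations. Therefore they give distinct crossings of $e$ and~$f$.
\end{proof}

\section{Main Proof: the Algorithm}\label{sec:alg}

\subparagraph*{Informal outline.}
We can try all templates, so the task is to find a best labelling. In a good labelling two independent edges cross at most once, and hence their number of crossings is the \emph{square} of their signed number of crossings. On the sphere, the signed number depends additively on the two labels. The proof has three steps.
\begin{itemize}
\item (Lemma~\ref{lem:concave}) The sum of the squares is concave in the labels of any one type. This suggests giving each edge $e$ the label $A$ that minimizes a score $\ell(e,A)+\theta_A$. Here $\ell$ is known, and the unknown vector $\theta$ has only $O(k^2)$ coordinates.
\item (Lemmas~\ref{lem:box} and~\ref{lem:exchange}) The sum of the squares can underestimate the cost of a labelling that is not good, because crossings of opposite signs cancel. We prevent this by guessing four extreme edges for every label.
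\item (Lemma~\ref{lem:theta}) With the right guess, some $\theta$ yields an optimal labelling. Only $m^{O(k^2)}$ choices of $\theta$, up to a factor depending on $k$, behave differently.
\end{itemize}
Signed crossing numbers go back to Tutte~\cite{Tutte}, and they are used for the annulus in~\cite{PSSodd,GJRW}. Representing many edges by a bounded drawing is akin to the clustering in~\cite{HSank}. Optimizing a concave function of few parameters by listing the faces of a hyperplane arrangement is a known method for partition problems~\cite{HOR}.

\subparagraph*{Signed crossings in detail.}
For directed curves $\gamma,\delta$ with distinct ends on the boundary, let $\lambda(\gamma,\delta)$ be their number of crossings counted with signs. It is antisymmetric and invariant under homotopies with fixed ends. If the curves share ends, let $\lambda(\gamma,\delta)$ be the average of the four values obtained by sliding each end of $\delta$ slightly forwards or backwards. Both properties persist, and in particular $\lambda(\gamma,\gamma)=0$.

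For a closed curve $Z$, the number $\lambda(Z,\delta)$ is the difference of the winding numbers of $Z$ around the two holes joined by $\delta$. Since $S$ is part of a sphere, it therefore \emph{depends only on the type of~$\delta$}.

Fix a template that offers a label for every edge. For a label $A$ of the type of $e$, let $e_A$ be the curve of $e$ when it is labelled~$A$. Up to homotopy, $e_A$ arises by sliding the ends of $A$ along the boundary to those of $e$, without passing a gap. For this purpose, $o_i$ is any short arc parallel to a gap-free boundary segment of hole~$i$.

Choose one reference label for each type. Write $e_0$ for the curve of $e$ with the reference label, and put $\lambda_0(e,f)=\lambda(e_0,f_0)$. The homology class of the closed curve $e_A-e_0$ does not depend on $e$. Let $u(A,\sigma)$ be its signed number of crossings with a curve of type $\sigma$. Then, for all edges $e,f$, equal or not,
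\begin{equation}\label{eq:add}
\lambda(e_A,f_B)=\lambda_0(e,f)+u(A,\tau(f))-u(B,\tau(e)).
\end{equation}
For a labelling $a$ define
\[
\Phi(a)=\sum_{\{e,f\}}w_ew_f\,\lambda(e_{a(e)},f_{a(f)})^2,
\]
where the sum is over pairs of distinct edges. In a good labelling, $\lambda^2$ is the number of crossings for a nonadjacent pair. An adjacent pair does not cross and has $\lambda=\pm\frac12$. Hence
\begin{equation}\label{eq:phi}
\crg(a)=\Phi(a)-\tfrac14\sum_{\{e,f\}\text{ adjacent}}w_ew_f\qquad\text{for every good $a$,}
\end{equation}
and the subtracted sum does not depend on~$a$. Finally, for an edge $e$ and a label $A$ of its type, let
\[
\ell(e,A)=2\sum_{g}w_g\,\lambda_0(e,g)\,u(A,\tau(g)),
\]
where $g$ ranges over all edges. These numbers depend only on $M$, the template and the reference labels.

\begin{lemma}\label{lem:concave}
For every labelling $a$ there are numbers $\theta_A$, one for each label, such that every labelling $b$ that differs from $a$ only on the edges of one type satisfies
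\[
\Phi(b)-\Phi(a)\le\sum_e w_e\Big[\big(\ell(e,b(e))+\theta_{b(e)}\big)-\big(\ell(e,a(e))+\theta_{a(e)}\big)\Big].
\]
\end{lemma}
\begin{proof}
For a label $A$ and an edge $e$ of type $\tau$, put
\[
\theta_A=\sum_g w_g\big(u(A,\tau(g))-u(a(g),\tau)\big)^2,\qquad
D(e,A)=\sum_g w_g\,\lambda(e_A,g_{a(g)})^2 .
\]
Both sums range over all edges, including $e$. Expanding the squares by~\eqref{eq:add} shows that $D(e,A)-\ell(e,A)-\theta_A$ does not depend on~$A$. So the right-hand side in the lemma equals
\[
R=\sum_e w_e\big(D(e,b(e))-D(e,a(e))\big).
\]

Suppose that $b$ differs from $a$ only on type $\tau$. Pairs with at most one edge of type $\tau$ contribute equally to $\Phi(b)-\Phi(a)$ and to~$R$. For edges of type $\tau$, write $d_e=u(b(e),\tau)-u(a(e),\tau)$ and $\lambda_{ef}=\lambda(e_{a(e)},f_{a(f)})$. In the following sums, $e$ and $f$ range independently over these edges. By~\eqref{eq:add} and antisymmetry, their contribution to $\Phi(b)-\Phi(a)$ is
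\[
\tfrac12\sum_{e,f}w_ew_f\big((\lambda_{ef}+d_e-d_f)^2-\lambda_{ef}^2\big)
=\sum_{e,f}w_ew_f\big(2\lambda_{ef}d_e+d_e^2-d_ed_f\big).
\]
Their contribution to $R$ is $\sum_{e,f}w_ew_f(2\lambda_{ef}d_e+d_e^2)$. Thus $\Phi(b)-\Phi(a)=R-(\sum_ew_ed_e)^2\le R$.
\end{proof}

\subparagraph*{Boxes and clashes.}
From now on, $T$ and $a^\circ$ are those of Lemma~\ref{lem:template}. We view the edges of one type as distinct points $(p(e),q(e))$. For each label $A$ used by $a^\circ$, choose four of its edges, not necessarily distinct, with the least and greatest $p$ and the least and greatest $q$. They are the \emph{witnesses} of $A$. The \emph{box} of $A$ is the smallest axis-parallel rectangle containing them. An unused label has an empty box.

The labels of one type have a \emph{tail order} and a \emph{head order}. In these, arcs are compared by their tails and by their heads, respectively. The trivial label comes last in the tail order and first in the head order. Let $e\ne f$ be edges and $A\ne B$ labels, all of one type. The pairs $(e,A)$ and $(f,B)$ \emph{clash} if both of the following hold:
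\begin{itemize}
\item $p(e)\ge p(f)$ if $A$ precedes $B$ in the tail order, and $p(e)\le p(f)$ otherwise;
\item $q(e)\ge q(f)$ if $A$ precedes $B$ in the head order, and $q(e)\le q(f)$ otherwise.
\end{itemize}
By (K1) and (K2), a good labelling has no clash. A pair $(e,A)$ is \emph{admissible} if $e$ lies in the box of $A$, and $(e,A)$ clashes with no pair $(g,C)$ in which $g$ is a witness of $C$. All the pairs $(e,a^\circ(e))$ are admissible.

Call a pair $\alpha<\beta$ of ends of $T$ on one hole \emph{active} if $a^\circ$ has an inversion at $(\alpha,\beta)$. If the pair is not active, then every edge end assigned to $\alpha$ by $a^\circ$ is smaller than every edge end assigned to $\beta$. Consequently, edges that lie in the boxes of their labels can have inversions only at active pairs.

\begin{lemma}\label{lem:box}
\textup{(a)} An active pair consists of ends of two distinct disjoint arcs, and no other end of these two arcs lies between them.

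\textup{(b)} A labelling is good if it has no clash and every edge lies in the box of its label.
\end{lemma}
\begin{proof}
(a) In each excluded case, an inversion at the pair would force $\kappa\ge2$ in $a^\circ$. For ends of two crossing arcs this is immediate from (K1). For the two ends of one arc, an inversion means $p(e)<q(e)\le p(f)<q(f)$, and so the two edges are also twisted.

Now let $\alpha<\alpha'$ be the ends of one arc and $\beta$ an end of another, all on one hole. Let $e$ be labelled by the first arc, and let $r$ be an edge end assigned to $\beta$. If $\beta<\alpha$, then an inversion at $(\beta,\alpha')$ means $r\ge q(e)>p(e)$, which gives a second inversion at $(\beta,\alpha)$. The case $\beta>\alpha'$ is symmetric.

(b) Suppose that $\kappa(e,f)\ge2$, where $e,f$ have labels $A,B$. By (K3), the labels are not both trivial. If $A$ is trivial, then (K2) gives $p(e)\le p(f)<q(f)\le q(e)$, which is a clash. So let both labels be arcs. By (K1) there is an inversion, and by (a) the arcs are distinct and disjoint. Hence there are two inversions, both at active pairs.

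Suppose that these two pairs share an end, say an end $\beta$ of $B$. The other two ends are then the ends $\alpha<\alpha'$ of $A$, and $\alpha<\beta<\alpha'$ by (a). The end $r$ of $f$ assigned to $\beta$ satisfies both $r\le p(e)$ and $r\ge q(e)$, which is impossible.

So the two pairs cover all four ends of $A$ and $B$, and these arcs have the same type. If this type involves two holes, one pair consists of the tails and the other of the heads. If it involves one hole, then by (a) the pairs are the first two and the last two of the four ends. Each pair contains an end of each arc, so again they are the tails and the heads. In both cases we have a clash.
\end{proof}

The central step is that a clash can be resolved by exchanging the two labels, at no loss in score.

\begin{lemma}\label{lem:exchange}
If admissible pairs $(e,A)$ and $(f,B)$ clash, then $(e,B)$ and $(f,A)$ are admissible, and
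\[
\ell(e,B)+\ell(f,A)\le\ell(e,A)+\ell(f,B).
\]
\end{lemma}
\begin{proof}
\emph{Admissibility.} Boxes and clashes are unchanged if we reverse the order of one coordinate together with the corresponding order of labels. For this part we may thus assume that $A$ precedes $B$ in both orders, so that $p(f)\le p(e)$ and $q(f)\le q(e)$. By symmetry it suffices to treat $(f,A)$, and we may assume $a^\circ(f)\ne A$.

Let $x$ and $y$ be the edges labelled $A$ by $a^\circ$ that were chosen as witnesses of the greatest $q$ and the greatest $p$, respectively. Since $e$ lies in the box of $A$, we have $q(x)\ge q(f)$ and $p(y)\ge p(f)$. The pair $(f,B)$ clashes with neither $(x,A)$ nor $(y,A)$, and therefore
\[
p(x)<p(f)\le p(y),\qquad q(y)<q(f)\le q(x).
\]
So $f$ lies in the box of $A$. Suppose that $(f,A)$ clashes with $(g,C)$, where $g$ is a witness of $C$.
\begin{itemize}
\item If $C$ precedes $A$ in both orders, then it also precedes $B$ in both, and $(f,B)$ clashes with $(g,C)$.
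\item If $C$ follows $A$ in both orders, then $g\le f\le e$ in both coordinates. So $g\neq e$, and $(e,A)$ clashes with $(g,C)$.
\item If $C$ precedes $A$ only in the tail order, then $p(x)<p(f)\le p(g)$ and $q(x)\ge q(f)\ge q(g)$. So $(x,A)$ clashes with $(g,C)$.
\item If $C$ precedes $A$ only in the head order, then $(y,A)$ clashes with $(g,C)$ in the same way.
\end{itemize}
The first two cases contradict admissibility, and the last two contradict the goodness of $a^\circ$.

\medskip
\emph{The inequality.} We return to the original orders. If $A$ and $B$ are arcs, then their tails form an active pair and so do their heads, and Lemma~\ref{lem:box}(a) applies to both pairs. If one label is trivial, represent it by a short arc whose ends lie between the ends of the other arc, disjoint from that arc. This agrees with the tail and head orders.

Let $\rho_1$ be the boundary segment from the tail of $B$ to the tail of $A$, and $\rho_2$ the segment from the head of $A$ to the head of $B$, both avoiding the gaps. In either case, $A$, $\rho_2$, the reverse of $B$, and $\rho_1$ form a \emph{simple} closed curve $Z$. Similarly, let $\sigma_1$ be the gap-free segment from $p(e)$ to $p(f)$, and $\sigma_2$ the one from $q(f)$ to $q(e)$. The clash says that each $\sigma_t$ is either a single point or runs around its hole in the same direction as $\rho_t$.

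Push $Z$, $\sigma_1$ and $\sigma_2$ slightly into $S$. The curve $Z$ is homologous to $e_A-e_B$, and $e_0$ is homotopic to the concatenation of $\sigma_1$, $f_0$ and $\sigma_2$. The definition of $\ell$ therefore gives
\[
\ell(e,A)+\ell(f,B)-\ell(e,B)-\ell(f,A)
=2\sum_g w_g\big(\lambda(\sigma_1,g_0)+\lambda(\sigma_2,g_0)\big)\,\lambda(Z,g_0).
\]
We show that $\lambda(\sigma_t,\delta)\,\lambda(Z,\delta)\ge0$ for every curve $\delta$ obtained from some $g_0$ by slightly sliding its ends. Averaging over these curves then proves the inequality.

The number $\lambda(\sigma_t,\delta)$ is a sum of signs, one for each end of $\delta$ on $\sigma_t$. Consider such an end, on hole $i$. If the other end of $\delta$ lies on the same side of the Jordan curve $Z$, then $\lambda(Z,\delta)=0$. Otherwise $\lambda(Z,\delta)$ is the sign of a single crossing of $\rho_t$, directed away from hole $i$ if $\delta$ starts there and towards it if $\delta$ finishes there. As $\rho_t$ and $\sigma_t$ run in the same direction, this is also the sign that the end contributes to $\lambda(\sigma_t,\delta)$.
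\end{proof}

Number the labels $1,\dots,L$, where $L\le8k^2+k$. For $\theta\in\mathbb R^L$, let $a_\theta$ give every edge $e$ the label $A$ that minimizes $\ell(e,A)+\theta_A$ among the admissible pairs $(e,A)$. Ties are broken in favour of the label with the smallest number.

\begin{lemma}\label{lem:theta}
There is a vector $\theta$ such that $\crg(a_\theta)=\crg(M)$.
\end{lemma}
\begin{proof}
First, no $a_\theta$ has a clash. Suppose that it contains clashing pairs $(e,A)$ and $(f,B)$. By Lemma~\ref{lem:exchange}, both labels were available to both edges, and so
\[
\ell(e,A)+\theta_A\le\ell(e,B)+\theta_B,\qquad \ell(f,B)+\theta_B\le\ell(f,A)+\theta_A .
\]
By the tie-breaking rule, one of these inequalities is strict. Their sum contradicts Lemma~\ref{lem:exchange}.

Let $\mathcal A$ be the set of labellings that consist of admissible pairs and have no clash. It contains $a^\circ$, and all its members are good by Lemma~\ref{lem:box}(b). Choose $a\in\mathcal A$ with the least $\Phi(a)$ and, subject to this, with the least sum of label numbers. By~\eqref{eq:phi}, $\crg(a)\le\crg(a^\circ)$, and so $\crg(a)=\crg(M)$. Let $\theta$ be given for $a$ by Lemma~\ref{lem:concave}.

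Fix a type. Let $b$ agree with $a_\theta$ on this type and with $a$ elsewhere. Clashes occur only within a type, so $b\in\mathcal A$ and $\Phi(b)\ge\Phi(a)$. On the other hand, every summand in Lemma~\ref{lem:concave} is nonpositive, by the definition of $a_\theta$. Hence all the summands vanish and $\Phi(b)=\Phi(a)$. By the tie-breaking rule, no $b(e)$ has a larger number than $a(e)$, and the choice of $a$ forces $b=a$. This holds for every type, and therefore $a=a_\theta$.
\end{proof}

It remains to enumerate the guesses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A template with at most $8k^2$ arcs is described by a plane graph on $O(k^4)$ vertices (its crossings, ends and gaps), together with the nesting of its components. So all these templates can be listed in time depending only on~$k$. For each one that offers a label for every edge, we compute the numbers $\ell(e,A)$ by counting signed crossings in standard drawings.

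Next we try the at most $(m^4+1)^L$ ways to declare each label unused or to name its four witnesses. Such a choice defines boxes and admissible pairs. We discard it if some edge has no admissible label.

The labelling $a_\theta$ depends only on the signs of the $n\le mL^2$ affine functions
\[
\theta\mapsto\ell(e,A)+\theta_A-\ell(e,B)-\theta_B .
\]
Any $n$ affine functions on $\mathbb R^L$ realize at most $\sum_{i\le L}2^i\binom ni\le(2n+1)^L$ sign patterns. We list the realizable patterns by adding the functions one at a time. Each feasibility test is a system of strict and non-strict difference constraints, which is solved by negative cycle detection.

For every labelling obtained, we compute the true cost of its standard drawing from (K1)--(K3), and we output the cheapest drawing. Every candidate is a drawing of $M$, whether or not the guesses were right. By Lemmas~\ref{lem:template} and~\ref{lem:theta}, some candidate is optimal. Since $L=O(k^2)$, the number of operations is $h(k)\cdot m^{O(k^2)}$.
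\end{proof}

\section{The Hardness Reduction}\label{sec:hard}

\subparagraph*{Informal outline.}
We reduce from \textsc{Clique}: does a graph $\Gamma$ on the vertex set $\{1,\dots,n\}$ contain a clique of size $r$, where $2\le r\le n$? This problem is W[1]-hard in $r$~\cite{DF}, and under ETH it has no algorithm with running time $h(r)\cdot n^{o(r)}$~\cite{CHKX}.

A heavy frame on $6r$ vertices leaves each of the other long edges a choice between two faces, as in two-page drawings with a fixed vertex order~\cite{MNKF}. A vertex of $\Gamma$ is selected by the number of edges of a bundle that use the upper face. A quadratic cost forces a second bundle to encode the complementary number. Light edges then compare the numbers selected by different bundles. The techniques of a frame with weights on separate scales, and of a convex quadratic cost that fixes the relative position of two families of edges, are taken from~\cite{CM,HSal,Hanch}.

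We use integer weights of polynomial size. An edge of weight $w$ can be replaced by $w$ parallel edges, consecutive in both rotations and ordered so that they can be drawn without crossing each other. This preserves the crossing number. In one direction, draw the copies side by side. In the other, keep a random copy of each edge, so that the expected weighted cost is at most the number of crossings.

\subparagraph*{The penalty function.}
Let $s_v=v+2nv^2$ for $v\in V(\Gamma)$, and let $N=s_n$. The sum $s_u+s_v$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$. Let $g_1(z)=0$ if $z=s_v$ for some vertex $v$, and $g_1(z)=1$ otherwise. Let $g_2(z)=0$ if $z=s_u+s_v$ for some edge $uv$ of $\Gamma$, and $g_2(z)=1$ otherwise. For $y\in\{0,\dots,N\}^r$ put
\[
\Pi(y)=\sum_i g_1(y_i)+\sum_{i<j}g_2(y_i+y_j).
\]
This is a nonnegative integer, and it vanishes for some $y$ if and only if $\Gamma$ has a clique of size~$r$. The identity $(y_i+y_j)^2+(y_i-y_j)^2=2y_i^2+2y_j^2$ gives
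\[
\Pi(y)=\sum_i\varphi(y_i)-\sum_{i<j}\big(\varphi'(y_i+y_j)+\varphi''(y_i+N-y_j)\big),
\]
where $\varphi(z)=2(r-1)z^2+g_1(z)$, $\varphi'(z)=z^2-g_2(z)$ and $\varphi''(z)=(z-N)^2$. These three functions are convex on the integers, since the second differences of $g_1$ and $g_2$ lie in $[-2,2]$.

Twice an integer-valued convex function on $\{0,\dots,J\}$ equals, up to an additive constant, $\sum_{s=0}^J\mu_s|z-s|$ for some nonnegative integers $\mu_s$. To see this, take the second differences of the function as $\mu_s$ for $0<s<J$, and use $\mu_0$ or $\mu_J$ to correct the slope. Let $\mu_s$, $\mu'_s$, $\mu''_s$ be these coefficients for $\varphi$ with $J=N$, and for $\varphi'$ and $\varphi''$ with $J=2N$. They are polynomially bounded, and there is an easily computed constant $C$ such that, for all $y$,
\begin{multline}\label{eq:pen}
2\Pi(y)+C=\sum_{i}\sum_s\mu_s|y_i-s|\\
+\sum_{i<j}\sum_s\Big(\mu'_s\big(3N-|y_i+y_j-s|\big)+\mu''_s\big(3N-|y_i+N-y_j-s|\big)\Big).
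\end{multline}

\subparagraph*{The multigraph in detail.}
Place $k=6r$ vertices on the equator of the sphere. Join every two consecutive vertices by an upper and a lower edge, each of weight $\Omega$. This plane multigraph is the \emph{frame}. Its faces are the upper \emph{page}, the lower page, and $6r$ digons called \emph{pockets}. We name the pockets from left to right $(1,1),\dots,(1,6),(2,1),\dots,(r,6)$; see Figure~\ref{fig:frame}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \x in {0,...,5}{
 \draw[very thick] (1.8*\x,0) to[bend left=45] (1.8*\x+1.8,0);
 \draw[very thick] (1.8*\x,0) to[bend right=45] (1.8*\x+1.8,0);}
\foreach \x in {1,...,6} \node at (1.8*\x-0.6,0) {\scriptsize$(i,\x)$};
\foreach \s in {1,-1}{
 \draw[red] (0,0) .. controls (1,0.1*\s) and (0.6,1.5*\s) .. (3.2,1.5*\s)
   .. controls (5.8,1.5*\s) and (6.4,0.1*\s) .. (5.4,0);
 \draw[blue] (3.6,0) .. controls (4.6,0.1*\s) and (4.2,1.5*\s) .. (6.8,1.5*\s)
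   .. controls (9.4,1.5*\s) and (10,0.1*\s) .. (9,0);}
\draw[dashed] (1.8,0) .. controls (2.9,0.1) and (2.2,2.1) .. (5,2.1) -- (10.8,2.1);
\foreach \x in {0,...,6} \fill (1.8*\x,0) circle (2pt);
\node[red] at (1,1.3) {$P_i$}; \node[blue] at (9.3,1.3) {$P_i'$};
\end{tikzpicture}
\caption{Six consecutive pockets of the frame, with one selector of $P_i$ and one of $P_i'$ on each page, and one probe (dashed). The bars are omitted.}\label{fig:frame}
\end{figure}

Every other edge has its ends in corners of pockets. The rotation system is that of the frame, with these ends inserted in the top-to-bottom orders specified below. A \emph{bar} joins the left and the right corner of one pocket, and the bars of a pocket have the same order in both corners. A \emph{traveller} joins the left corners of two different pockets. Edges of weight zero are omitted.
\begin{itemize}
\item \emph{Selectors.} For each $i$, a bundle $P_i$ of $N$ travellers joins the pockets $(i,1)$ and $(i,4)$, and a bundle $P_i'$ of $N$ travellers joins $(i,3)$ and $(i,6)$. All have weight $K$. Each bundle has the same order in both of its pockets.
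\item \emph{Bars.} For $s=0,\dots,N$, the pocket $(i,1)$ has a bar of weight $\mu_s$, placed below exactly $s$ ends of $P_i$. Each of the pockets $(i,2)$ and $(i,5)$ has $2N$ bars of weight $K$.
\item \emph{Probes.} For $i<j$ and $s=0,\dots,2N$, a traveller of weight $\mu_s'$ joins $(i,2)$ to $(j,2)$, and one of weight $\mu_s''$ joins $(i,2)$ to $(j,5)$. For each of them, the end in $(i,2)$ has $2N-s$ bars above it, and the other end has $N$ bars above it. Probe ends not separated by a bar are ordered arbitrarily.
\end{itemize}
Let $Q$ be the total weight of the probes, and put $K=3Q^2+|C|+2$. Let $W=2rNK+Q$ be the total weight of the travellers, and put
\[
\beta_0=K^2rN(N-1)+K(C+1),\qquad \Omega=2W+|\beta_0|+1,\qquad \beta=2\Omega W+\beta_0 .
\]

\begin{lemma}\label{lem:red}
The constructed multigraph has a drawing that respects the rotation system and costs at most $\beta$ if and only if $\Pi(y)=0$ for some $y$.
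\end{lemma}
\begin{proof}
Consider a drawing of cost at most $\beta$. As $\Omega^2>\beta$, no two frame edges cross. The frame is connected, so the rotation system forces its faces to be the pockets and the pages. Two pockets share no edge, and hence every traveller crosses the frame at least twice, at a total cost of $2\Omega W$. Any further crossing of the frame would cost at least $\Omega>\beta_0$. Thus the bars stay in their pockets, and each traveller passes from one of its pockets to the other through a single page.

The Jordan curve theorem now forces the following crossings.
\begin{enumerate}
\item Two travellers on the same page cross if their pockets are distinct and alternate.
\item Two selectors of one bundle on the same page cross. Indeed, their ends alternate on the boundary of the disk formed by this page and their two pockets.
\item A traveller on the upper page crosses every bar above one of its ends. On the lower page, it crosses every bar below one of its ends.
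\end{enumerate}
Let $y_i$ and $y_i'$ be the numbers of edges of $P_i$ and $P_i'$ on the upper page. By items 1 and 2, the crossings within $P_i\cup P_i'$ cost at least
\[
K^2\left[\binom{y_i+y_i'}2+\binom{2N-y_i-y_i'}2\right]=K^2\big[N(N-1)+(y_i+y_i'-N)^2\big].
\]
Since $K>C+1$, the budget forces $y_i'=N-y_i$ for every $i$.

By item 3, at least $|y_i-s|$ edges of $P_i$ cross the bar of weight $\mu_s$ in the pocket $(i,1)$. A probe from $(i,2)$ to $(j,2)$ alternates with the bundles $P_i$ and $P_j$ and with no other; for it put $z=y_i+y_j$. A probe from $(i,2)$ to $(j,5)$ alternates exactly with $P_i$ and $P_j'$; for it put $z=y_i+N-y_j$. On the upper page, a probe with index $s$ crosses at least $z$ selectors and $3N-s$ bars. On the lower page, it crosses at least $2N-z$ selectors and $N+s$ bars. In either case it crosses at least $3N-|z-s|$ edges of weight $K$. By~\eqref{eq:pen}, the drawing costs at least
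\begin{equation}\label{eq:total}
2\Omega W+K^2rN(N-1)+K\big(2\Pi(y)+C\big).
\end{equation}
This is at most $\beta$ only if $\Pi(y)=0$.

Conversely, let $\Pi(y)=0$. Send the topmost $y_i$ edges of $P_i$ and the topmost $N-y_i$ edges of $P_i'$ to the upper page, and the other selectors to the lower page. Send each probe to the page with the smaller of the two counts above. Draw the bars without mutual crossings. Inside a pocket, let the travellers that go to the same page leave without crossing each other. Inside each pocket and each page, let two curves cross only if their ends alternate, and then once.

Apart from the crossings between two probes, this drawing has exactly the crossings counted in~\eqref{eq:total}. Two probes cross at most three times, in two pockets and on one page. So they add at most $3Q^2<K$, and the total is at most $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
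The multigraph is loopless and has $k=6r$ vertices. The number of its edges and all their weights are bounded by a polynomial in $n$ whose degree does not depend on $r$. Replacing weights by parallel edges thus gives an unweighted instance with $m=n^{O(1)}$, in polynomial time. By Lemma~\ref{lem:red}, its crossing number is at most $\beta$ if and only if $\Gamma$ has a clique of size $r$. Both claims follow from the hardness of \textsc{Clique}.
\end{proof}

\section{Conclusions}

The crossing number of a map on the sphere is polynomial for every fixed number of holes, and W[1]-hard when that number is the parameter. The same holds for multigraphs with a rotation system and the number of their vertices. Our two bounds on the exponent do not meet. The algorithm guesses a constant amount of data for each of $O(k^2)$ labels, while the reduction encodes only $k/6$ independent choices.

\begin{problem}
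Can the crossing number of a map with $k$ holes be computed in time $h(k)\cdot m^{o(k^2)}$?
\end{problem}

It is also natural to change the surface. An analogue of Lemma~\ref{lem:template} holds on orientable surfaces with handles, since Theorem~\ref{thm:prz} does. However, the identity~\eqref{eq:add} then acquires a term that depends on both labels at once, and the proof of Lemma~\ref{lem:exchange} loses the Jordan curve theorem. We do not know whether these are real obstacles.

\begin{problem}
Is there a fixed surface with boundary on which the crossing number of maps is NP-hard? In particular, what is the complexity of the problem on the torus with one hole?
\end{problem}

\end{document}
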